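\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}[1]{\overline{#1}}

\title{On a question of Voskresenski\u{\i}, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$R$-equivalence, exceptional groups, maximal tori, $p$-special fields.}
\subjclass[2020]{Primary 20G15; Secondary 20G41, 14M20}

\begin{document}

\begin{abstract}
We show that for every reductive group $G$ over a $p$-special field $k$ of characteristic different from $2$, the group $G(k)/R$ of $R$-equivalence classes is nilpotent. It is abelian, except possibly for odd type $D$ when $p=2$ and for types $E_6$, $E_8$ when $p=3$.
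\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an infinite field of characteristic different from $2$, and let $O$ be the semilocal ring of $\mathbb{A}^1_k$ at the points $0$ and $1$. All reductive groups are assumed to be connected. For a reductive $k$-group $G$, put
$$RG(k)=\{\,g(1)\;:\;g\in G(O),\ g(0)=1\,\}.$$
This is a normal subgroup of $G(k)$. The quotient is the group $G(k)/R$ of $R$-equivalence classes.

The simply connected cover of the derived group of $G$ is a product $\prod_i R_{k_i/k}(G_i)$, where $k_i/k$ is finite separable and $G_i$ is absolutely almost simple. We call the $G_i$ the factors of $G$.

The following question goes back to Voskresenski\u{\i} (see \cite{vos,gi}).

\begin{question}\label{question}
Is $G(k)/R$ abelian for every reductive $k$-group $G$?
\end{question}

The answer is positive for the simply connected classical groups (\cite{vos,cm1,cm2}) and for the adjoint classical groups (\cite{me2}). There are also positive results over number fields and over some two-dimensional fields (\cite{gi0,cgp}). For the exceptional groups no general description of $G(k)/R$ is available.

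A field is called $p$-special if all its finite extensions have degree a power of $p$. Restricting a problem to such fields isolates its part at the prime $p$ (see \cite{rei} for a discussion). Here we treat Question \ref{question} in this form, for all types and with no isotropy assumption.

\begin{theorem}\label{main}
Let $k$ be $p$-special and let $G$ be a reductive $k$-group. Then $G(k)/R$ is nilpotent. It is abelian, except possibly in the following cases.
\begin{enumerate}
\item $p=2$ and $G$ has a factor of type $D_n$ with $n\geq 5$ odd. Then the nilpotency class is at most $2$.
\item $p=3$ and $G$ has a factor of type $E_6$ or $E_8$. Then the nilpotency class is at most $4$.
\end{enumerate}
\end{theorem}

In particular, groups of type $E_6$, $E_7$ and $E_8$ over a $2$-special field have abelian $G(k)/R$. The proof rests on a bound for the exponent which is valid over every $k$ (Theorem \ref{exponent}). For example, $G(k)/R$ has exponent dividing $30$ whenever $G$ has type $E_8$.

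This falls short of answering Question \ref{question}, which remains open. The last section gives the consequences over arbitrary fields and says what is missing.

\section{Generalities on $R$-equivalence}

This section collects the facts we need and reduces the study of commutators to the factors of $G$.

We say that $G$ is $R$-trivial over $k$ if $G(k)/R=1$. The following properties are used throughout.
\begin{enumerate}
\item[(R1)] A morphism of varieties between reductive groups induces a map on $R$-equivalence classes. A morphism from an open subset of an affine space to $G$ sends all $k$-points to one class. The formation of $G(k)/R$ commutes with products and with Weil restriction. All this follows from the definition.
\item[(R2)] Every class is Zariski dense in $G$, because $G$ is unirational (\cite[18.2]{bo}). So every class contains a regular semisimple element, and therefore meets a maximal $k$-torus. It also follows that a $k$-rational group is $R$-trivial.
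\item[(R3)] Let $T$ be a torus and let $L/k$ be finite separable. The norm induces a map $T(L)/R\to T(k)/R$, and its composite with restriction is multiplication by $[L:k]$.
\item[(R4)] A torus is $R$-trivial if it has dimension at most $2$ (it is then rational, \cite{vos}), or if it is split by a cyclic extension (\cite{cts}).
\end{enumerate}

\begin{remark}\label{primary}
Let $k$ be $p$-special. Applying (R3) to a splitting field of $T$, we see that $T(k)/R$ is killed by a power of $p$. By (R2), every element of $G(k)/R$ has order a power of $p$.
\end{remark}

Let $G$ be semisimple and simply connected, with adjoint quotient $\ad G$. Write $[x,y]=xyx^{-1}y^{-1}$. For $m\geq 2$, the iterated commutator $[\cdots[[x_1,x_2],x_3],\dots,x_m]$ is unchanged when an $x_i$ is multiplied by a central element. Hence it descends to a morphism
$$c_m:\ad G^{\,m}\to G.$$
Similarly, if the integer $m$ kills the centre of $G$, then $x\mapsto x^m$ descends to a morphism
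$$\pi_m:\ad G\to G.$$

\begin{definition}
The simply connected group $G$ has class at most $m$ if $c_{m+1}$ maps $\ad G(k)^{m+1}$ into $RG(k)$.
\end{definition}

\begin{lemma}\label{factors}
Let $G$ be reductive. If every factor $G_i$ has class at most $m$ over $k_i$, then $G(k)/R$ is nilpotent of class at most $m$.
\end{lemma}

\begin{proof}
By (R1), the group $\widetilde G=\prod_i R_{k_i/k}(G_i)$ has class at most $m$. An iterated commutator of $m+1$ elements of $G(k)$ is obtained by projecting them to the adjoint group, applying $c_{m+1}$, and then applying $\widetilde G\to G$. So it lies in $RG(k)$.
\end{proof}

\begin{lemma}\label{criteria}
Let $G$ be semisimple and simply connected.
\begin{enumerate}
\item If $\ad G$ is $R$-trivial, then $G$ has class at most $1$.
\item If the image of $c_m(\ad G(k)^m)$ in $\ad G(k)/R$ is trivial, then $G$ has class at most $m$.
\item If $2$ kills the centre of $G$ and $\pi_2(\ad G(k))\subset RG(k)$, then $G$ has class at most $1$.
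\item Suppose that $k$ is $p$-special and that the centre of $G$ has order prime to $p$. If $G(k)/R$ is abelian, then $G$ has class at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1), the class of $c_2(x,y)$ depends only on the classes of $x$ and $y$. Also $c_2(1,y)=1$. This gives (1) and (2).

In any group, $[x,y]=x^2(x^{-1}y)^2y^{-2}$. In the situation of (3) this becomes
\begin{equation}\label{squares}
c_2(x,y)=\pi_2(x)\,\pi_2(x^{-1}y)\,\pi_2(y)^{-1},
\end{equation}
which proves (3).

For (4), let $z$ be the order of the centre. By Remark \ref{primary}, every element of $\ad G(k)/R$ is a $z$-th power. The element $x^z\in\ad G(k)$ lifts to $\pi_z(x)\in G(k)$. So $G(k)/R\to\ad G(k)/R$ is surjective, and the class of $c_2(x,y)$ is a commutator in $G(k)/R$.
\end{proof}

\section{Maximal tori and power maps}

In this section $G$ is absolutely almost simple and simply connected, and $k$ is not assumed to be $p$-special. Define an integer $e$ by the following table. It kills the centre of $G$.
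$$
\begin{array}{l|c}
\text{type of }G & e\\ \hline
B_n,\ C_n,\ G_2,\ D_n\ (n\geq 6\text{ even}) & 2\\
D_n\ (n\geq 5\text{ odd}) & 4\\
D_4\text{ (including trialitarian forms)},\ F_4,\ E_6,\ E_7 & 6\\
E_8 & 30
\end{array}
$$

\begin{theorem}\label{exponent}
For $G$ as in the table, $\pi_e(\ad G(k))\subset RG(k)$.
\end{theorem}

We first record a consequence.

\begin{corollary}\label{exponent corollary}
The groups $G(k)/R$ and $\ad G(k)/R$ have exponent dividing $e$. If $k$ is $p$-special, their exponent divides the $p$-part of $e$.
\end{corollary}

\begin{proof}
The two composites of $\pi_e$ with $G\to\ad G$ are the $e$-th power maps. The second claim follows from Remark \ref{primary}.
\end{proof}

The proof of Theorem \ref{exponent} takes place inside one maximal torus, where norm maps allow us to treat the primes separately. Such Sylow arguments for tori are classical (see \cite{cts,sca}).

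\begin{definition}
Let $\Gamma$ be a finite group. A $\Gamma$-lattice is called elementary if it is a direct sum of sublattices $\Lambda_j$ permuted by $\Gamma$ such that, for each $j$, either $\Lambda_j$ has rank at most $2$ or its stabiliser acts on it through a cyclic group.
\end{definition}

A torus whose cocharacter lattice is elementary is a product of Weil restrictions of tori as in (R4). Hence it is $R$-trivial.

Let $T\subset G$ be a maximal $k$-torus with image $\ad T\subset\ad G$. Let $\Phi$ be the system of coroots. The cocharacter lattices of $T$ and $\ad T$ are the root lattice $Q$ and the weight lattice $P$ of $\Phi$. The Galois group acts on them through $\Aut(\Phi)$. The restriction of $\pi_e$ to $\ad T$ is the homomorphism $\ad T\to T$ given by multiplication by $e$ from $P$ to $Q$.

\begin{lemma}\label{lattices}
Let $p$ be a prime and let $\Gamma\subset\Aut(\Phi)$ be a $p$-group. There are an elementary $\Gamma$-lattice $\Lambda$ and an integer $m$ prime to $p$ such that
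$$m\,e\,P\subset\Lambda\subset Q.$$
\end{lemma}

\begin{proof}
For $\Phi$ of type $G_2$, take $\Lambda=Q$. In the standard coordinates, take $\Lambda=\Z^n$ for $\Phi$ of type $B_n$ and $\Lambda=2\Z^n$ for $\Phi$ of type $C_n$. In these three cases $2P\subset\Lambda\subset Q$.

For $D_n$ with $n\geq5$, the group $\Aut(\Phi)$ consists of signed permutations, and $4P\subset 2\Z^n\subset Q$. This settles the case where $n$ is odd, and the case where $p$ is odd.

The root lattice of $F_4$ is spanned by the short roots, which form a system of type $D_4$ stable under $\Aut(\Phi)$. So $F_4$ follows from $D_4$.

The remaining systems are simply laced. We normalise the roots to have square length $2$, so that $P$ is the dual lattice $Q^*$. If $\Lambda\subset Q$ has finite index, then $P\subset\Lambda^*$. It is therefore enough to find an elementary $\Lambda$ such that $e$ kills $\Lambda^*/\Lambda$. We use that $\Gamma$ has a fixed point on every finite set of cardinality prime to $p$. We write $A_2(2)$ for the lattice $A_2$ with its form doubled; its discriminant group is killed by $6$.

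\smallskip\noindent\emph{The case $p=2$.}
Call a frame a set of mutually orthogonal lines spanned by roots, of the largest possible size. The frames of $D_{2r}$ are given by the partitions of the coordinates into pairs $\{i,j\}$, with roots $\varepsilon_i\pm\varepsilon_j$. Their number is $1\cdot3\cdots(2r-1)$, which is odd. The roots orthogonal to a given root of $E_7$, resp.\ $E_8$, form a system of type $D_6$, resp.\ $E_7$. So $E_7$ has $63\cdot15/7=135$ frames and $E_8$ has $120\cdot135/8=2025$ frames. In each of these cases $\Gamma$ fixes a frame. Its roots span an elementary lattice $\Lambda$ of full rank with $2\Lambda^*=\Lambda$.

The roots orthogonal to a given root of $E_6$ form a system of type $A_5$. So a frame of $E_6$ has four lines, the frames are all conjugate, and there are $36\cdot15/4=135$ of them. Choose a frame fixed by $\Gamma$. It spans the same subspace as a subsystem $D_4$, whose orthogonal complement in $Q$ is $A_2(2)$. Take $\Lambda=A_1^4\oplus A_2(2)$.

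\smallskip\noindent\emph{The case $p=3$.}
The system $D_4$ has $16$ subsystems of type $A_2$, each with orthogonal complement $A_2(2)$ in $Q$. So we can take $\Lambda=A_2\oplus A_2(2)$. The system $E_6$ has $40$ subsystems of type $A_2^3$, and we can take $\Lambda=A_2^3$. The system $E_7$ has $28$ subsystems of type $E_6$, each with orthogonal complement $\Z v$ where $v$ has square length $6$. By the case of $E_6$, we can take $\Lambda=A_2^3\oplus\Z v$. The system $E_8$ has $1120$ subsystems of type $A_2$, each with orthogonal complement $E_6$. So we can take $\Lambda=A_2^4$.

\smallskip\noindent\emph{The case $p\geq5$.}
If $\Phi=E_8$ and $p=5$, a Sylow subgroup of $\Aut(\Phi)$ has order $25$ and lies in the Weyl group of a subsystem of type $A_4^2$. Take $\Lambda=A_4^2$; the group $\Gamma$ acts on each summand through a cyclic group. In all the other remaining cases $\Gamma$ is cyclic, and we take $\Lambda=Q$.
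\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Let $x\in\ad G(k)$. By (R1) and (R2) we may suppose that $x\in\ad T(k)$ for some maximal $k$-torus $T$. Fix a prime $p$. Let $\Gamma$ be a Sylow $p$-subgroup of the image of the Galois group in $\Aut(\Phi)$, and let $L$ be its fixed field. Take $\Lambda$ and $m$ as in Lemma \ref{lattices}.

Over $L$, the homomorphism $\pi_{me}:\ad T\to T$ factors through the torus with cocharacter lattice $\Lambda$, which is $R$-trivial. So $\pi_e(x)^m\in RT(L)$. By (R3), the class of $\pi_e(x)$ in $T(k)/R$ is killed by $m[L:k]$, an integer prime to $p$. Since $p$ was arbitrary, this class is trivial.
\end{proof}

\section{Commutators}

Theorem \ref{exponent} says nothing about type $A$, and it is too weak in a few other cases. We deal with these cases first and then prove Theorem \ref{main}. In the next four lemmas $G$ is absolutely almost simple and simply connected. Our notation for classical groups is that of \cite{kmrt}.

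The map $\nu$ in the next proof is of the kind used in \cite{cm1} to compute $G(k)/R$ for special unitary groups.

\begin{lemma}\label{type A}
If $G$ has type $A$, then $G$ has class at most $1$.
\end{lemma}

\begin{proof}
For inner forms $\ad G=\mathbf{PGL}_1(A)$ is rational, and Lemma \ref{criteria}(1) applies.

Let $G=\mathbf{SU}(B,\tau)$, where the centre $K$ of $B$ is a quadratic field extension of $k$. Put $U=\mathbf{U}(B,\tau)$. By Merkurjev's norm principle (\cite[Proposition 6.1]{me1}), for every field $F/k$ we have
$$\Nrd(U(F))=\{\,z/\tau(z)\;:\;z\in\Nrd((B\otimes_kF)^\times)\,\}.$$
Apply this at the generic point of the $k$-variety $B^\times$. We get a rational map $\nu:B^\times\dashrightarrow U$ with
$$\Nrd(\nu(x))=\Nrd(x)/\tau(\Nrd(x)).$$

By Hilbert's Theorem 90, any two elements of $\ad G(k)$ are represented by similitudes $g,h\in B^\times$. Replace $\nu(x)$ by $\nu(xy)\nu(y)^{-1}$ for a general $y\in B^\times$. Then $\nu$ is defined at $1$, $g$, $h$ and $g^{-1}h$, and $\nu(1)=1$. We compute in $U(k)$ modulo the normal subgroup $RG(k)$.

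The map $(x,x')\mapsto\nu(x)\nu(x')\nu(xx')^{-1}$ is defined on an open subset of an affine space and takes values in $G$. Comparing its values at $(1,1)$ and at $(g,g^{-1}h)$, we get
\begin{equation}\label{multiplicative}
\nu(g)\,\nu(g^{-1}h)\equiv\nu(h).
\end{equation}

Let $f$ be one of $g$, $h$, $g^{-1}h$, with multiplier $\mu(f)=\tau(f)f\in k^\times$. The commutative algebra $E=K[f]$ is stable under $\tau$. So $x\mapsto\nu(x)\tau(x)x^{-1}$ is a rational map from $E^\times$ to $G$. Comparing its values at $1$ and at $f$, we get $\nu(f)\equiv f^2/\mu(f)$. As $\mu$ is multiplicative, \eqref{multiplicative} gives
$$[g,h]=\frac{g^2}{\mu(g)}\cdot\frac{(g^{-1}h)^2}{\mu(g^{-1}h)}\cdot\Bigl(\frac{h^2}{\mu(h)}\Bigr)^{-1}\equiv1.$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{type D}
If $G$ has type $D_n$ with $n\geq5$, then $G$ has class at most $2$.
\end{lemma}

\begin{proof}
Here $G=\mathbf{Spin}(A,\sigma)$. The map $G\to\ad G$ factors through $\mathbf{O}^+(A,\sigma)$, which is rational by the Cayley transform. So $G(k)$ has trivial image in $\ad G(k)/R$. Now apply Lemma \ref{criteria}(2) with $m=2$.
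\end{proof}

\begin{lemma}\label{two factors}
Let $k$ be $p$-special. Suppose that $p=3$ and $G$ has type $D_4$ or $F_4$, or that $p=5$ and $G$ has type $E_8$. Then $G(k)/R=1$.
\end{lemma}

\begin{proof}
By (R2) it suffices to put each maximal $k$-torus $T$ inside an $R$-trivial subgroup $H$ of $G$. The image $\Gamma$ of the Galois group in $\Aut(\Phi)$ is a $p$-group of order at most $p^2$. If it is cyclic, take $H=T$. So suppose that $\Gamma$ is a Sylow subgroup.

\smallskip\noindent\emph{Types $F_4$ and $E_8$.}
The group $\Gamma$ lies in the Weyl group of a closed subsystem of type $A_{p-1}\times A_{p-1}$. The corresponding subgroup $H\supset T$ is defined over $k$ and is of inner type. Thus
$$H=(\mathbf{SL}_1(D_1)\times\mathbf{SL}_1(D_2))/\mu_p,$$
where $D_1$, $D_2$ are central simple algebras of degree $p$, and $\mu_p$ is embedded by $\zeta\mapsto(\zeta,\zeta^j)$ with $j$ prime to $p$.

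The centre of $H$ acts on the Lie algebra of $G$ with some nontrivial weight. The weight space is a representation of $H$ defined over $k$, so the Tits class of this weight vanishes (\cite{ti}). This reads $m_1[D_1]+m_2[D_2]=0$ in the Brauer group, with $m_1$, $m_2$ prime to $p$. So $D_1$ and $D_2$ have the same splitting fields. If they are split, then $H$ is split, hence rational. Suppose that they are division algebras.

Let $\delta:H(k)\to k^\times/k^{\times p}$ be the connecting homomorphism and let $h\in H(k)$. The class $\delta(h)$ dies in $H^1(k,\mathbf{SL}_1(D_1))=k^\times/\Nrd(D_1^\times)$. So it is a norm from a maximal subfield $E$ of $D_1$. This field embeds in $D_2$ as well. Consider the homomorphism
$$\varphi:R_{E/k}\Gm\to H,\qquad u\mapsto(u\lambda^{-1},\,u^j\lambda^{-j}),\quad\text{where }\lambda^p=N_{E/k}(u).$$
The root $\lambda$ exists locally for the flat topology, and the image in $H$ does not depend on its choice. The values of $\delta\circ\varphi$ on $E^\times$ are exactly the classes of norms from $E$. So $h$ is the product of some $\varphi(u)$ and of an element coming from $\mathbf{SL}_1(D_1)(k)\times\mathbf{SL}_1(D_2)(k)$. The first lies in $RH(k)$ by (R1). So does the second, because $\mathbf{SL}_1(D_i)(k)$ is the commutator subgroup of $D_i^\times$ by Wang's theorem (\cite{wa}). Hence $H$ is $R$-trivial.

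\smallskip\noindent\emph{Type $D_4$.}
The group $\Gamma$ has order $9$ and preserves a sublattice $A_2\oplus A_2(2)$ of index $3$ in $Q$. So it is the product of the rotation groups of order $3$ of the two summands. Let $H$ be generated by $T$ and the root groups of the subsystem $A_2$. Then
$$H=(S\times\mathbf{SL}_1(D))/\mu_3,$$
where $D$ has degree $3$ and $S$ is the torus with cocharacter lattice $A_2(2)$. This lattice is free of rank one over $\Z[\zeta_3]$. So $S$ is the norm one torus of a cyclic cubic field $E$, and $\mu_3$ is its only $k$-subgroup of order $3$.

Over $E$, the nonzero weight spaces of $S$ in the Lie algebra of $G$ are three-dimensional irreducible representations of $\mathbf{SL}_1(D)$. Hence $E$ splits $D$ and embeds in it. For $h\in H(k)$, the class $\delta(h)$ dies in $H^1(k,S)=k^\times/N_{E/k}(E^\times)$. We conclude with the same homomorphism $\varphi$ as before.
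\end{proof}

\begin{lemma}\label{E7}
If $k$ is $3$-special and $G$ has type $E_7$, then $G(k)/R=1$.
\end{lemma}

\begin{proof}
Over a $3$-special field, a group of type $E_7$ is split or has Tits index $E_{7,1}^{78}$ (\cite{dg}). A split group is rational. For the index $E_{7,1}^{78}$ the Kneser--Tits conjecture holds (\cite{acp}): the group $G(k)$ is generated by the $k$-points of the unipotent radicals of parabolic $k$-subgroups. These radicals are affine spaces, so (R1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finite extension of a $p$-special field is $p$-special. By Lemma \ref{factors}, it is enough to bound the class of an absolutely almost simple simply connected group $G$. Lemma \ref{type A} settles type $A$, so let $G$ be one of the groups in the table.

If $p$ does not divide $e$, then $\ad G$ is $R$-trivial by Corollary \ref{exponent corollary}. So $G$ has class at most $1$ by Lemma \ref{criteria}(1). Suppose that $p$ divides $e$.

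Let $p=2$. If $G$ has type $D_n$ with $n$ odd, use Lemma \ref{type D}. If $G$ has type $E_6$, then $G(k)/R$ has exponent at most $2$ by Corollary \ref{exponent corollary}. So it is abelian, and Lemma \ref{criteria}(4) applies. In the other cases $2$ kills the centre and $e/2$ is odd. For $x\in\ad G(k)$ we have $\pi_2(x)^{e/2}=\pi_e(x)$, which lies in $RG(k)$ by Theorem \ref{exponent}. By Remark \ref{primary}, $\pi_2(x)\in RG(k)$. So $G$ has class at most $1$ by Lemma \ref{criteria}(3).

Let $p=5$. Then $G$ has type $E_8$, and we use Lemmas \ref{two factors} and \ref{criteria}(4).

Let $p=3$. Types $D_4$, $F_4$ and $E_7$ follow from Lemmas \ref{two factors}, \ref{E7} and \ref{criteria}(4). In types $E_6$ and $E_8$, the group $\ad G(k)/R$ has exponent dividing $3$ by Corollary \ref{exponent corollary}. Every group of exponent $3$ is nilpotent of class at most $3$ (\cite{lw}). So Lemma \ref{criteria}(2) applies with $m=4$.
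\end{proof}

\section{Application and comments}

We return to an arbitrary infinite field $k$ of characteristic different from $2$.

\begin{corollary}\label{cycles}
Let $G$ be a reductive $k$-group with no factor of type $D_n$ with $n\geq5$ odd, and let $g,h\in G(k)$.
\begin{enumerate}
\item For every prime $p\neq3$, the elements $gh$ and $hg$ become $R$-equivalent over a finite extension of degree prime to $p$. This also holds for $p=3$ if $G$ has no factor of type $E_6$ or $E_8$.
\item Let $X$ be a proper $k$-variety containing $G$ as an open subset. Then $[gh]-[hg]\in CH_0(X)$ is killed by a power of $3$. It is zero if $G$ has no factor of type $E_6$ or $E_8$.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $k$ has a $p$-special extension which is a filtered union of finite extensions of degree prime to $p$ (\cite[Proposition 101.16]{ekm}). An $R$-equivalence over it is defined over one of these finite extensions. So (1) follows from Theorem \ref{main}.

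If $gh$ and $hg$ are $R$-equivalent over a finite extension $L$, then they are rationally equivalent on $X_L$. Pushing forward, we see that $[L:k]$ kills $[gh]-[hg]$. So (2) follows from (1).
\end{proof}

Thus the form of Question \ref{question} for zero-cycles has a positive answer over $k$ for all groups of trialitarian type $D_4$ and for all groups of type $E_7$.

\begin{remark}
Let $G$ be simply connected of type $D_4$, $F_4$, $E_7$ or $E_8$. By \eqref{squares} and Theorem \ref{exponent}, every commutator in $G(k)/R$ is a product of three elements of order dividing $15$. So a counterexample to Question \ref{question} in one of these types must have a nontrivial class of order $3$ or $5$.
\end{remark}

Two things separate Theorem \ref{main} from a full answer. In the two exceptional cases of the theorem we prove only nilpotence, and we do not know whether commutativity can fail there. Also, we have no norm maps on $G(k)/R$ for general $G$. So an $R$-equivalence which holds over extensions of coprime degrees is not known to hold over $k$.

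\end{document}
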